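# Multiset Schett polynomials are Lorentzian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Ma proved that the reduced Schett polynomial of a multiset is partial γ-positive, so that its rows of coefficients are unimodal. They conjectured that the rows are real-rooted. We prove that the polynomial is Lorentzian for every multiset. In particular, its coefficients are ultra-log-concave in all three directions. We also prove the real-rootedness conjecture whenever only the smallest and largest labels may repeat, and we prove real-rootedness of a refined enumerator for every multiset.

## 1. Introduction

Let $M=\{1^{p_1},\dots,n^{p_n}\}$ with $n\ge1$ and all $p_k\ge1$. A *weakly increasing tree* on $M$ [10] is a plane tree labelled by $M\cup\{0\}$ whose labels weakly increase away from the root and from left to right among siblings. Let $\mathcal T_M$ be the set of these trees.

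The degree of a node is its number of children, and the root has level $0$. Let $\mathrm{ee}(T)$ and $\mathrm{oe}(T)$ count the even-degree nodes on even and odd levels, respectively. Let $\mathrm{odd}(T)$ count the odd-degree nodes. The *multiset Schett polynomial* [9] is
$$S_M=\sum_{T\in\mathcal T_M}x^{\mathrm{ee}(T)}y^{\mathrm{oe}(T)}z^{\mathrm{odd}(T)}=\sum_{i,j,k} s(i,j,k)\,x^iy^jz^k .$$

Call a nonzero homogeneous polynomial $f=\sum c_\alpha\mathbf x^\alpha$ in $\mathbf x=(x,y,z)$ *admissible* if all $c_\alpha\ge0$ and $f$ has the form $x\hat f(x^2,y^2,z^2)$ or $yz\hat f(x^2,y^2,z^2)$. With $\mathbf X=(X,Y,Z)$ we have $\hat f=\sum c_\alpha\mathbf X^{\lfloor\alpha/2\rfloor}$. We also put
$$f^\#=\sum_\alpha\mu(\alpha)\,c_\alpha\frac{\mathbf X^{\lfloor\alpha/2\rfloor}}{\lfloor\alpha/2\rfloor!},\qquad \mu(\alpha)=(\alpha_x-1)!!\,(\alpha_y-1)!!\,(\alpha_z-1)!!,$$
where $(-1)!!=0!!=1$. The polynomial $S_M$ is admissible (see Section 2), and $\hat S_M$ is the *reduced* Schett polynomial. Its *rows* are $\hat S_{M,i}(t)=[X^i]\hat S_M(X,t,1)$.

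### Previous results

Lin and Ma [9] proved that $\hat S_M$ is partial γ-positive, so every row is palindromic and unimodal. They conjectured that every row is real-rooted, and checked this for plane trees and increasing trees with fewer than eleven nodes. To my knowledge, their theorem is the strongest previous result on the shape of the rows for general $M$.

For $M=\{1,\dots,n\}$, the polynomials encode the Taylor coefficients of the Jacobi elliptic functions, whose unimodality was studied by Ma, Ma, Yeh and Zhou [11]. In the same case, Deb and Sokal [6] proved coefficientwise Hankel-total positivity. Lin, Liu and Yan [8] gave permutation interpretations for $M=\{1^p\}$. Real-rootedness was recently proved for two related but different families: leaf enumerators of weakly increasing trees (Zhang and Zhao [12]) and two-variable analogues of Schett's polynomials (Deb [5]).

### New results

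Lorentzian polynomials, introduced by Brändén and Huh [3], are recalled in Section 3.

**Theorem A.** *For every multiset $M$, both $S_M^\#$ and $\hat S_M$ are Lorentzian. In particular, for $j,k\ge2$,*
$$s(i,j,k)^2\ \ge\ \frac{(j+1)(k+1)}{(j-1)(k-1)}\;s(i,j+2,k-2)\,s(i,j-2,k+2),\tag{1}$$
*and likewise for the other two pairs of indices. Every row is ultra-log-concave with no internal zeros. So is the distribution on $\mathcal T_M$ of each of $\lfloor\mathrm{ee}/2\rfloor$, $\lfloor\mathrm{oe}/2\rfloor$ and $\lfloor\mathrm{odd}/2\rfloor$.*

For odd $j,k$, inequality (1) is Newton's inequality, which the Lin–Ma conjecture predicts. For even $j,k$ it is stronger than Newton's inequality.

Call a polynomial *stable* if it has no zero with all variables in $\mathbb H=\{\operatorname{Re}>0\}$. For homogeneous polynomials this agrees with the usual upper half-plane notion. Let $T_k$ be the subtree of $T$ formed by the labels at most $k$.

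**Theorem B.**

1. *If $p_2=\dots=p_n=1$, then $\hat S_M(X,Y,Z)$ is stable.*
2. *If $p_k=1$ for $1<k<n$, with $p_1$ and $p_n$ arbitrary, then every nonzero row $\hat S_{M,i}(t)$ is real-rooted.*
3. *For arbitrary $M$, let $K\subseteq\{1,\dots,n\}$ contain $n$ and every $k>1$ with $p_k>1$. Prescribe $\mathrm{ee}(T_k)$ for all $k\in K$. Then the sum of $t^{\lfloor\mathrm{oe}(T)/2\rfloor}$ over the trees with these values is zero or real-rooted.*

Part 2 proves the conjecture for increasing trees, plane trees and all multisets with two distinct labels. The polynomials in part 3 are palindromic, because the operators used below commute with $y\leftrightarrow z$. They are therefore γ-positive [2], and summing them recovers the partial γ-positivity of $\hat S_M$ for all $M$.

I do not prove the unrefined real-rootedness conjecture for arbitrary $M$.

## 2. Inserting a largest label

Define power series $x',y',z'$ in $t$, and operators $L_p$, by
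$$x'=x+ty'z',\quad y'=y+tx'z',\quad z'=z+tx'y',\qquad L_pf=[t^p]f(x',y',z').\tag{2}$$
The next lemma is a symmetric form of the substitution in [9, §3.2].

**Lemma 1.** *If a tree has weight $\mathbf x^\alpha$, then its extensions by $p$ copies of a new largest label have total weight $L_p\mathbf x^\alpha$. Hence $S_M=L_{p_n}\cdots L_{p_1}x$.*

*Proof.* An extension appends an ordered forest of new nodes to the right of the children of each old node. Consider the series counting one node together with its appended forest, where $t$ marks new nodes. Call it $E$ or $O$ for a node of initially even degree on an even or odd level. Call it $Z_0$ or $Z_1$ for a node of initially odd degree on an even or odd level. Splitting off the first appended tree gives
$$E=x+tOZ_0,\quad O=y+tEZ_1,\quad Z_0=z+tOE,\quad Z_1=z+tEO .$$
Thus $Z_0=Z_1$ and $(E,O,Z_0)=(x',y',z')$. ∎

We call $r\in\{x,y,z\}$ a *colour*. For $p\ge1$ and exponent vectors $\alpha,\beta$, put
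$$m_r=\alpha_r+p,\qquad a_r=\frac{m_r-\beta_r}2,\qquad A_r=\frac{m_r+\beta_r}2,\qquad\lambda_r=\frac{a_r\alpha_r}{m_r}.$$

**Lemma 2.** *If the $a_r$ are nonnegative integers with sum $p$, then*
$$[\mathbf x^\beta]L_p\mathbf x^\alpha=\frac{\lambda_x+\lambda_y+\lambda_z}p\prod_r\frac{m_r(A_r-1)!}{a_r!\,\beta_r!}.\tag{3}$$
*Otherwise this coefficient is zero.*

*Proof.* Let $V=(yz,xz,xy)$, with Jacobian matrix $J$. The Lagrange–Good formula, in Abhyankar's form [1, 7], states that
$$f(x',y',z')=\sum_{\mathbf b\in\mathbb N^3}\frac{t^{|\mathbf b|}}{\mathbf b!}\,\partial^{\mathbf b}\bigl(fV^{\mathbf b}\det(I-tJ)\bigr).$$
Here $\det(I-tJ)=1-t^2(x^2+y^2+z^2)-2t^3xyz$. Only the stated exponents $\beta$ occur. With $\theta_r=a_r/A_r$, the five terms of the determinant contribute
$$(1-\theta_y\theta_z-\theta_x\theta_z-\theta_x\theta_y-2\theta_x\theta_y\theta_z)\prod_r\binom{A_r}{a_r}.$$
The first factor equals $\bigl(1-\sum_r\frac{\theta_r}{1+\theta_r}\bigr)\prod_r(1+\theta_r)$. Finally, $1+\theta_r=m_r/A_r$ and $1-\sum a_r/m_r=\frac1p\sum\lambda_r$. ∎

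In particular, $L_p$ preserves admissibility.

## 3. Proof of Theorem A

A set $\mathcal J\subset\mathbb N^k$ is *M-convex* if, whenever $\phi,\chi\in\mathcal J$ and $\phi_i>\chi_i$, there is $j$ with $\phi_j<\chi_j$ and $\phi-e_i+e_j\in\mathcal J$. We use the following facts from [3].

- **(L1)** A homogeneous polynomial $\sum c(\phi)\mathbf w^\phi/\phi!$ of degree $d$ with $c\ge0$ is Lorentzian if and only if its support is M-convex and each *Hessian* $(c(\phi+e_i+e_j))_{i,j}$ with $|\phi|=d-2$ has at most one positive eigenvalue (Theorem 2.25).
- **(L2)** Let $\mathsf T$ be a homogeneous linear operator on polynomials of multidegree at most $\kappa$. If its symbol $\sum_{\phi\le\kappa}\binom\kappa\phi\mathsf T(\mathbf w^\phi)\mathbf u^{\kappa-\phi}$ is Lorentzian, then $\mathsf T$ preserves the Lorentzian property (Theorem 3.2).
- **(L3)** If $\mathcal J$ is M-convex, then $\sum_{\phi\in\mathcal J}\mathbf w^\phi/\phi!$ is Lorentzian (Theorem 3.10). Nonnegative linear substitutions preserve the Lorentzian property (Theorem 2.10).

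We also need one consequence of (L1).

- **(L4)** Multiplying $c(\phi)$ by a positive log-concave sequence in one coordinate preserves the Lorentzian property. Indeed, up to a diagonal congruence, this only lowers a diagonal entry of each Hessian.

### 3.1. Reduction to Hessians

The symbol of $L_p$ need not be Lorentzian. We repair it on inputs that never occur in our induction. Put $\tilde L_p=L_p$ for odd $p$, and
$$\tilde L_pf=L_pf+\frac{x^pf(x,0,0)}{(h+1)^2}\qquad\text{for }p=2h\ge2.$$

**Proposition 3.** *If $f$ is admissible and $f^\#$ is Lorentzian, then $(\tilde L_pf)^\#$ is Lorentzian.*

*Deduction of Theorem A.* By (2), $L_{p_1}x=L_{p_1-1}(yz)$, where $L_0$ is the identity. Also $(yz)^\#=1$. The polynomial $yz$ vanishes at $y=z=0$. So does $S_{M'}$ for every nonempty $M'$, since its trees have a node on level $1$. Thus $\tilde L_p$ and $L_p$ agree at each step, and $S_M^\#$ is Lorentzian by induction.

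The sequences $k!/(2k-1)!!$ and $k!/(2k)!!$ are log-concave, so $\hat S_M$ is Lorentzian by (L4). The principal $2\times2$ minors of the Hessians of $S_M^\#$ are nonpositive, which is (1). M-convexity excludes internal zeros. The assertion about single statistics follows by identifying two variables of $\hat S_M$ and applying (L1). ∎

The rest of this section proves Proposition 3. Fix $p$, and fix the parity of $\alpha$ to be $(1,0,0)$ or $(0,1,1)$. With a degree bound $\kappa$ in each variable, the symbol of $f^\#\mapsto(\tilde L_pf)^\#$ is a positive multiple of
$$\sum_{\alpha,\beta} W(\alpha,\beta)\,\frac{\mathbf u^{\nu}\,\mathbf X^{\lfloor\beta/2\rfloor}}{\nu!\,\lfloor\beta/2\rfloor!},\qquad W(\alpha,\beta)=\frac{\mu(\beta)}{\mu(\alpha)}[\mathbf x^\beta]\tilde L_p\mathbf x^\alpha ,$$
where $\nu_r=\kappa-\lfloor\alpha_r/2\rfloor\ge0$. We verify (L1) for this polynomial.

**Support.** If $\alpha_r=0$, then $a_r\le p/2$. Hence (3) vanishes only when two colours have $\alpha_r=0$ and $a_r=p/2$. By parity these colours are $y$ and $z$, and these are exactly the entries that $\tilde L_p$ makes positive.

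So the support is defined by a fixed total degree, upper bounds on single exponents, and an upper bound ($a_r\ge0$) on the sum of the two exponents of each colour. Such a set is M-convex. Indeed, suppose $\phi_i>\chi_i$. Take for $j$ the other coordinate of the same colour if $\phi_j<\chi_j$. Otherwise, take a coordinate with $\phi_j<\chi_j$ in a colour whose sum is smaller in $\phi$ than in $\chi$.

**The case $p=1$.** On the support, $W=\prod_r\alpha_r!!/(\alpha_r-1)!!$. Each factor is log-concave in steps of two, so (L3) and (L4) apply. From now on, $p\ge2$.

**Bases.** A Hessian is indexed by a *base* $(\alpha,\beta)$ with $\sum a_r=p+2$. Each colour has two *moves*: move 1 lowers $\alpha_r$ by $2$, and move 2 raises $\beta_r$ by $2$. Both lower $a_r$ by $1$. The entries of the Hessian are the values of $W$ after two moves.

We may assume that all $\alpha_r,a_r\ge0$ at the base. We omit any move that makes one of them negative, since its row is zero. At every base,
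$$\beta_y+\beta_z=\alpha_y+\alpha_z+2a_x-4.\tag{4}$$

Call a base *exceptional* if $\alpha_x$ is odd and $\beta_y=\beta_z=0$, and *ordinary* otherwise. The modified entries occur only in Hessians at exceptional bases. All other entries are given by
$$W=\frac1p\sum_rw_r^*\prod_{s\ne r}w_s,\qquad w_r=\frac{m_r(A_r-1)!}{a_r!\,(\alpha_r-1)!!\,\beta_r!!},\qquad w_r^*=\lambda_rw_r,\tag{5}$$
with $w_r=w_r^*=0$ if $\alpha_r<0$ or $a_r<0$.

### 3.2. Estimates for one colour

Fix a base and a colour, and drop the colour subscript. Let $g\in\{w,w^*\}$ be positive at the base, and let $g^{(i)}$ and $g^{(ij)}$ be its values after the indicated moves. Define
$$\ell_g=\sum_i\frac{g^{(i)}}g\xi_i,\qquad q_g=\ell_g^2-\sum_{i,j}\frac{g^{(ij)}}g\xi_i\xi_j,$$
where $\xi_i=0$ for an omitted move. Put
$$q=q_w,\qquad q^*=q_{w^*},\qquad\delta=\ell_{w^*}-\ell_w.$$
If $\lambda=0$, then $w^*$ remains zero after all moves, and we put $q^*=\delta=0$.

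A colour with $\lambda>0$ is called *simple* if $a=1$, *strong* if $a\ge2$ and $\alpha\ne2$, and *critical* if $a\ge2$ and $\alpha=2$.

**Lemma 4.** *Suppose $a\le p+1$. Then $q\ge0$ and $q^*\ge0$. A simple colour has $\delta^2=q$, and a strong colour has $\delta^2\le\frac34q$. For a critical colour and any $\Lambda>0$,*
$$\Lambda q+\lambda q^*\ge(\Lambda-D)\,\delta^2,\qquad D=\begin{cases}\dfrac{\Lambda^2}{2A(\Lambda+\lambda)}&\text{if }p\ge3,\\[2ex]\dfrac{\Lambda^2}{2\Lambda+4}&\text{if }p=2.\end{cases}$$

*Proof.* If $a=0$, all the forms vanish. If $a=1$, then $q=\ell_w^2$ and $q^*=0$, and $\delta=-\ell_w$ when $\lambda>0$.

Let $a\ge2$, so that $m\ge4$ and $m/2\le A\le m-2$. Moves 1 and 2 multiply $w$ by
$$\frac{(m-2)(\alpha-1)a}{m(A-1)}\qquad\text{and}\qquad\frac{Aa}{\beta+2}.$$
Hence $w\,w^{(ij)}/(w^{(i)}w^{(j)})=\frac{a-1}aK_{ij}$, where, with $\rho=\frac{m-2}{\beta+4}$,
$$K_{11}=\frac{\alpha-3}{\alpha-1}\cdot\frac{m(m-4)}{(m-2)^2}\cdot\frac{A-1}{A-2},\qquad K_{12}=1-\frac1A,\qquad K_{22}=1-\frac\rho A .$$
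For $\alpha\in\{2,3\}$, the first formula is replaced by $K_{11}=0$.

Rescale the variables so that $\ell_w=\xi_1+\xi_2$. Put $P(\xi)=\sum(1-K_{ij})\xi_i\xi_j$ and, for $\alpha>0$, put $\tau=\frac{2p}{\alpha(m-2)}$. The two moves multiply $\lambda$ by $\frac{a-1}a(1-\tau)$ and $\frac{a-1}a$. Thus
$$aq=\ell_w^2+(a-1)P(\xi),\qquad -a\delta=\ell_w+(a-1)\tau\xi_1,\tag{6}$$
the second formula holding when $\lambda>0$. In that case set $\eta_i=\xi_i\lambda^{(i)}/\lambda$. Since $\alpha/(\alpha+p)$ is log-concave, the same computation for $w^*$ gives
$$(a-1)q^*\ge(\eta_1+\eta_2)^2+(a-2)P(\eta).\tag{7}$$

We claim that $P\ge0$ always, and that $P\ge2\tau^2\xi_1^2$ when $\alpha\ge3$. If $\alpha\le1$, then $\xi_1=0$ and the claim is clear. Otherwise, minimizing over $\xi_2$ gives $P\ge\sigma\xi_1^2$, where
$$\sigma=1-\frac1{A\rho}-K_{11}=\frac{(m-4)(A+1)}{(m-2)A}-K_{11}.$$

If $\alpha\in\{2,3\}$, then $A\le m-2$ gives $\sigma\ge(m-1)(m-4)/(m-2)^2\ge0$. For $\alpha=3$ this bound is at least $p^2/(m-2)^2\ge2\tau^2$.

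If $\alpha\ge4$, then
$$\sigma=\frac{m-4}{m-2}\cdot\frac{A-1}{A-2}\left(\frac{2(p+1)}{(\alpha-1)(m-2)}-\frac2{A(A-1)}\right).$$
Using $A=m-a\ge\alpha-1$, $A-1\ge(m-2)/2$ and $A\le m-2$, we get
$$\sigma\ge\frac{2(p-1)(m-3)}{(\alpha-1)(m-2)^2}\ge\frac{2(p^2-1)}{(\alpha-1)(m-2)^2}\ge2\tau^2 .$$
The last step holds because $1-p^{-2}\ge\frac34\ge4(\alpha-1)/\alpha^2$. This proves the claim, and hence $q,q^*\ge0$.

For a strong colour, (6) and the Cauchy–Schwarz inequality give
$$(a\delta)^2\le\Bigl(1+\frac{a-1}2\Bigr)\bigl(\ell_w^2+2(a-1)\tau^2\xi_1^2\bigr)\le\frac{a+1}2\,aq .$$
So $\delta^2\le\frac34q$.

For a critical colour, $\tau=1$ and $\delta=-\xi_1-\xi_2/a$. Put $b=A-2+a\rho$ and $b^*=A+(a-2)\rho$. Then (6) and (7) become
$$q=\delta^2-\frac{2(a-1)}{aA}\delta\xi_2+\frac{(a-1)b}{a^2A}\xi_2^2,\qquad q^*\ge\frac{(a-1)b^*}{a^2A}\xi_2^2 .$$
Minimizing over $\xi_2$ with $\delta$ fixed gives
$$\Lambda q+\lambda q^*\ge\Bigl(\Lambda-\frac{(a-1)\Lambda^2}{A(\Lambda b+\lambda b^*)}\Bigr)\delta^2 .$$
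If $p=2$, then $a=A=2$, $\lambda=b=1$ and $b^*=2$, which gives the stated bound. If $p\ge3$, it suffices to show $b,b^*\ge2(a-1)$. For $a\ge3$ this follows from $\rho\ge1$ and $A\ge a$. For $a=2$ it follows from $\rho\ge\frac12$ and $A\ge3$. ∎

### 3.3. Ordinary bases

Suppose first that some $a_r=p+2$. Then only colour $r$ can move. The three entries of the $2\times2$ Hessian are proportional to consecutive terms, in steps of two, of the log-concave sequence $k!!/(k-p)!!$. So its determinant is nonpositive, as required.

Now let all $a_r\le p+1$. Put $\Theta=\sum\lambda_r$, which we may assume is positive. Put $\Lambda_r=\Theta-\lambda_r$ and $\ell=\sum_r\ell_{w_r}$. By (5), the Hessian form is a positive multiple of
$$\sum_r\lambda_r\Bigl((\ell+\delta_r)^2-q_r^*-\sum_{s\ne r}q_s\Bigr)=\frac1\Theta\Bigl(\sum_r\lambda_r(\ell+\delta_r)\Bigr)^2+\mathcal V-\sum_r(\Lambda_rq_r+\lambda_rq_r^*),$$
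where $\mathcal V=\Theta^{-1}\sum_{\{r,s\}}\lambda_r\lambda_s(\delta_r-\delta_s)^2$. For any positive numbers $\gamma_r$, Cauchy–Schwarz applied to each pair gives
$$\mathcal V\le\sum_r\frac{C_r\delta_r^2}{\gamma_r},\qquad C_r=\frac1\Theta\sum_{s\ne r}\lambda_s(\gamma_r\lambda_r+\gamma_s\lambda_s).$$
A form bounded above by the square of a linear form has at most one positive eigenvalue. So it suffices to choose the $\gamma_r$ such that
$$C_r\delta_r^2/\gamma_r\le\Lambda_rq_r+\lambda_rq_r^*\qquad\text{for each }r.\tag{8}$$

Take $\gamma_r=\frac34$ for strong colours and $\gamma_r=1$ otherwise. Then $C_r\le\Lambda_r$, and Lemma 4 gives (8) for every non-critical colour.

Let $r$ be critical. Name the other colours $s,o$ so that $\lambda_s\ge\lambda_o$. Note that $a_s+a_o=A_r\ge(p+2)/2$. We claim that
$$s\text{ is strong},\qquad\text{or}\qquad\tfrac1{p+1}\le\lambda_o\le\lambda_s\le1.\tag{9}$$
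Suppose $s$ is not strong. Then $\lambda_s\le1$. Every positive $\lambda$ is at least $1/(p+1)$, so we need only exclude $\lambda_o=0$. Assume $\lambda_o=0$.

- If $\alpha_s=0$ or $\alpha_o=0$, then by parity that colour and $r$ are $y$ and $z$. The colour $x$ has odd $\alpha_x$ and is not strong, so $a_x\le1$.
- Otherwise $a_o=0$, so $a_s\ge2$ and $s$ is critical. Then $\{r,s\}=\{y,z\}$ and $a_x=0$.

In both cases, (4) shows that the base is exceptional. This proves (9).

**The case $p\ge3$.** We have $\Theta(\Lambda_r-C_r)\ge2\lambda_s\lambda_o+(1-\gamma_s)\lambda_s^2$ and $\Lambda_r^2\le\lambda_s^2+3\lambda_s\lambda_o$. By Lemma 4, inequality (8) therefore follows from
$$\frac{\lambda_s^2+3\lambda_s\lambda_o}{2A_r}\le2\lambda_s\lambda_o+(1-\gamma_s)\lambda_s^2 .$$
If $s$ is strong, this holds because $A_r\ge3$. Otherwise it holds because $\lambda_s\le(p+1)\lambda_o\le(2A_r-1)\lambda_o$.

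**The case $p=2$.** Here $a_r=2$, $\beta_r=0$ and $\lambda_r=1$. There is no second critical colour, since the base is ordinary. Write $\Lambda=\Lambda_r$, and change $\gamma_r$ to
$$\frac\Lambda{\Lambda-D}=1+\frac\Lambda{\Lambda+4}.$$
By Lemma 4, all three inequalities (8) hold provided $\gamma_k\lambda_k+\gamma_l\lambda_l\le\Theta$ for each pair of distinct colours $k,l$. This is clear for the pair $\{s,o\}$. For the other two pairs we need
$$\frac\Lambda{\Lambda+4}\le\Lambda-\gamma_k\lambda_k\qquad(k=s,o).$$
If $k=o$, or if $k=s$ is strong, the right side is at least $\Lambda/4$. In the remaining case, (9) gives $\Lambda\le2$, so the left side is at most $\frac13\le\lambda_o=\Lambda-\lambda_s$.

### 3.4. Exceptional bases

At an exceptional base, $p=2h$ is even. Put $c=h+1$ and $\epsilon=c^{-2}$, and write $\alpha$ for the odd number $\alpha_x$. By (4), up to exchanging $y$ and $z$,
$$(\alpha_y,\alpha_z,a_x)\in\{(4,0,0),\ (2,2,0),\ (2,0,1),\ (0,0,2)\}.$$

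The factor $m(A-1)!/(a!\,\beta!)$ in (3) equals $1$, $m$, $m(m-3)/2$ for $a=0,1,2$. When $m=2k$, it equals $2$, $k^2$, $k^2(k^2-1)/12$ for $\beta=0,2,4$. Writing $Y=y^2$ and $Z=z^2$, we obtain
$$\begin{aligned}
[x^{\alpha+p}]\,\tilde L_p(x^\alpha)&=\epsilon,\\
[x^{\alpha+p}]\,\tilde L_p(x^\alpha Y)&=cY+hZ,\\
[x^{\alpha+p}]\,\tilde L_p(x^\alpha Y^2)&=\tbinom{h+3}3Y^2+6\tbinom{h+2}3YZ+\tbinom{h+1}3Z^2,\\
[x^{\alpha+p}]\,\tilde L_p(x^\alpha YZ)&=\tbinom{h+2}3(Y^2+Z^2)+c^3YZ,\\
[x^{\alpha+p-2}]\,\tilde L_p(x^\alpha)&=\alpha h(Y+Z),\\
[x^{\alpha+p-2}]\,\tilde L_p(x^\alpha Y)&=\tbinom{h+2}3(\alpha+h-1)Y^2+\tfrac{ch}2\bigl((2h+1)\alpha+2h^2\bigr)YZ+\tbinom{h+1}3(\alpha+h)Z^2,\\
[x^{\alpha+p-4}]\,\tilde L_p(x^\alpha)&=\tfrac{\alpha(\alpha+2h-3)}2\Bigl(\tbinom{h+1}3(Y^2+Z^2)+h^3YZ\Bigr).
\end{aligned}$$
Exponents $0,2,4$ contribute factors $1,1,3$ to $\mu$.

Below, $Q$ is the Hessian form up to a positive factor and a rescaling of the $x$-moves. The variables $u,v$ correspond to lowering $\alpha_y,\alpha_z$. The variables $Y,Z$ correspond to raising $\beta_y,\beta_z$. Put $S=Y+Z$ and $R=cY+hZ$.

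**Case $(4,0,0)$.** Here
$$Q=\epsilon u^2+2uR+\tbinom{h+3}3Y^2+4\tbinom{h+2}3YZ+\tbinom{h+1}3Z^2 .$$
The sum of the last three terms is at most $\frac{h+2}3R^2$, because the mixed coefficients agree and the diagonal ones are no larger. Since $\frac{h+2}3\le c^2$, we get $Q\le(u/c+cR)^2$.

**Case $(2,2,0)$.** Here
$$Q=2\epsilon uv+2u(hY+cZ)+2vR+\tfrac{c^3-c}2(Y^2+Z^2)+2c^3YZ .$$
Under the symmetry $(u,Y)\leftrightarrow(v,Z)$, the matrix splits into the blocks
$$\begin{pmatrix}\epsilon&2c-1\\2c-1&(3c^3-c)/2\end{pmatrix}\qquad\text{and}\qquad-\begin{pmatrix}\epsilon&1\\1&(c^3+c)/2\end{pmatrix}.$$
As $c\ge2$, the first has negative determinant and the second is negative definite.

**Case $(2,0,1)$.** The rows of the $x$-moves are proportional, so we merge them into one variable $\xi$. Then $Q=2\epsilon\xi u+2\xi R+2\alpha huS+H$, where
$$H=\tfrac{ch}2\Bigl((h+2)(\alpha+h-1)Y^2+2\bigl((2h+1)\alpha+2h^2\bigr)YZ+(h-1)(\alpha+h)Z^2\Bigr).$$
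Substituting $Z=S-Y$ gives $Q=2\epsilon(\xi+c^2\alpha hS)(u+c^2R)-\frac{ch}2N$, with
$$N=\bigl((2h+1)\alpha+2h^2+2\bigr)Y^2+2h(\alpha-c)YS+\bigl(4ch\alpha-(h-1)(\alpha+h)\bigr)S^2 .$$
The diagonal coefficients of $N$ are at least $\alpha+c^2$ and $h^2\alpha$. Their product is therefore at least $h^2(\alpha-c)^2$, so $N\ge0$. Thus $Q$ is bounded above by a product of two linear forms, and hence by a square.

**Case $(0,0,2)$.** Put $b=\beta_x+1=\alpha+2h-3\ge2$. Then
$$Q=\epsilon B+2hCS+\tfrac{\alpha b}2\Bigl(h^3S^2-\tfrac{h^3+h}2(Y^2+Z^2)\Bigr),$$
where
$$B=\tfrac{\alpha-3}{\alpha-1}\xi_1^2+2\xi_1\xi_2+\tfrac{b+2}b\xi_2^2,\qquad C=(\alpha-2)\xi_1+\alpha\xi_2 .$$
The terms in $\xi_1$ are absent if $\alpha=1$. We claim that $B\le2hC^2/(\alpha b)$. For $\alpha=1$ this is an equality. For $\alpha\ge3$ we have $\alpha-1\le b\le h(\alpha-1)$, so
$$(\alpha-1)^2B\le C^2-(\xi_1-\xi_2)^2\qquad\text{and}\qquad\alpha b\le2h(\alpha-1)^2 .$$
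These imply the claim. Since $\epsilon\le h^{-2}$, it follows that
$$Q\le\frac2{\alpha bh}\Bigl(C+\frac{\alpha bh^2}2S\Bigr)^2 .$$

All Hessians therefore have at most one positive eigenvalue. By (L1) and (L2), Proposition 3 and Theorem A follow. ∎

## 4. Proof of Theorem B

We use standard consequences of the Gauss–Lucas and Hurwitz theorems [4]. If $g$ is stable, then $\operatorname{Re}(\partial_jg/g)\ge0$ when all variables lie in $\mathbb H$. Differentiating, setting a variable to $0$, and extracting a coefficient in one variable each give a stable polynomial or zero.

**Lemma 5.** *The polynomial $\widehat{L_px}$ is stable. If $f$ is admissible and $\hat f$ is stable, then $\widehat{L_1f}$ is stable.*

*Proof.* By (3), $L_px=\frac1p[s^{p-1}]\,\mathsf U(x)\mathsf V(y)\mathsf V(z)$, where
$$\mathsf U(x)=\sum_{2a\le p-1}\tbinom{p-1-a}ax^{p-1-2a}s^a,\qquad\mathsf V(x)=\sum_{2a\le p}\tfrac p{p-a}\tbinom{p-a}ax^{p-2a}s^a .$$
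At $s=-1$ these are the Chebyshev polynomials $U_{p-1}(x/2)$ and $2T_p(x/2)$. So each is $1$ or $x$ times a product of factors $x^2+\theta s$ with $\theta>0$. Hence $\widehat{L_px}$ is a coefficient of a stable polynomial in $X,Y,Z,s$.

Next,
$$L_1f=[s^1](x+s\partial_x)(y+s\partial_y)(z+s\partial_z)f.$$
In reduced variables, $x+s\partial_x$ acts as $g\mapsto g+2sg_X$ or as $g\mapsto Xg+sg+2sXg_X$, according to parity. Divide by $sg$ or $sXg$, respectively. If $g$ is stable, the quotient has positive real part when all variables lie in $\mathbb H$. So both maps preserve stability. The same holds for $y$ and $z$. ∎

**Proposition 6.** *Let $f$ be admissible with $\hat f$ stable. For all $p\ge1$ and $i\ge0$, the polynomial $E(y,z)=[x^i]L_pf$ is zero or has no zeros with $y/z\in\mathbb H$.*

The conclusion says that $x^iE$ is zero or has a stable reduced polynomial. Indeed, a homogeneous polynomial in $Y,Z$ is stable exactly when it has no zeros with $Y/Z\in\mathbb C\setminus(-\infty,0]$.

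*Deduction of Theorem B.* Part 1 follows from Lemmas 1 and 5.

For part 3, apply $L_{p_1},\dots,L_{p_n}$ to $x$ in turn. After each step $k\in K$, keep only the terms with the prescribed power of $x$. By Lemma 1, the result counts the required trees. By Lemma 5 and Proposition 6, the reduced polynomial is stable or zero after every step. After the last step it is a power of $X$ times a homogeneous polynomial in $Y,Z$, which gives real-rootedness.

Part 2 is the case $K=\{n\}$. ∎

The proof of Proposition 6 uses the following lemma. From here on, primes denote $\partial_\xi$.

**Lemma 7.** *Let $d\ge1$, $p\ge2$ and $c>0$. Let $G(\xi,y)$ be stable, and let $\Omega$ be a rational function with $\operatorname{Re}\Omega\ge0$ on $\mathbb H^2$. Suppose that $G$ and $\Omega G$ are polynomials of degree at most $2d$ in $\xi$. With $g=G/(1-\xi^2)^d$, the polynomial*
$$[\xi^{p-1}]\Bigl(\Omega+\frac{c\,\xi}{1-\xi^2}\Bigr)g\tag{10}$$
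*in $y$ is stable or zero.*

*Proof.* The operator $\mathcal R=(1-\xi^2)\partial_\xi$ preserves the space of functions $k=H/(1-\xi^2)^d$ with $H$ a polynomial and $\deg_\xi H\le2d$. We call $H$ the numerator of $k$.

Fix $y$, and suppose that $H$ is a nonzero multiple of $\prod_{j=1}^e(\xi+\omega_j)$ with all $\operatorname{Re}\omega_j\ge0$. Then for $\xi\in\mathbb H$,
$$\frac{\mathcal Rk}k=(2d-e)\xi+\sum_j\Bigl(\frac1{\xi+\omega_j}+\frac{\omega_j\xi}{\xi+\omega_j}\Bigr)\in\mathbb H .\tag{11}$$
So $\mathcal R+\omega$ preserves stability of numerators whenever $\operatorname{Re}\omega\ge0$.

Now take $k=\frac1{p-1}\mathcal R(\Omega g)+cg$. Its numerator is stable. To see this, fix $y\in\mathbb H$. If $\Omega$ vanishes identically in $\xi$, then $k=cg$. Otherwise $\Omega$ has no zero in $\mathbb H$, by the open mapping theorem. Then (11), applied to $\Omega g$, shows that $k/(\Omega g)$ has positive real part.

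Define the functionals $\mathcal E_jk=[\xi^j]\,k/(1-\xi^2)$. Then (10) equals $\mathcal E_{p-2}k$, and $\mathcal E_{j-1}\mathcal R=j(\mathcal E_j-\mathcal E_{j-2})$. It follows that $\mathcal E_jk=(\pi_j(\mathcal R)k)|_{\xi=0}$, where
$$\pi_{-1}=0,\qquad\pi_0=1,\qquad\pi_j(\rho)=\frac\rho j\,\pi_{j-1}(\rho)+\pi_{j-2}(\rho).$$
By induction, $\pi_j/\pi_{j-1}$ maps $\mathbb H$ into $\mathbb H$ for $j\ge1$, so $\pi_j$ has no zeros there. Thus $\pi_{p-2}(\mathcal R)$ is a constant times a product of operators $\mathcal R+\omega$ with $\operatorname{Re}\omega\ge0$. Applying it to $k$ and setting $\xi=0$ finishes the proof. ∎

*Proof of Proposition 6.* The case $p=1$ follows from Lemma 5. Assume that $p\ge2$, that $E\ne0$, and that $d=\deg E=\deg f+p-i$ is at least $1$. We will write $E(y,1)$ in the form (10), up to a constant factor.

**Step 1: Lagrange inversion.** Write $f=\sum_\alpha x^\alpha f_\alpha(y,z)$, and put
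$$u=y+\xi z,\quad v=z+\xi y,\quad y_\xi=\frac u{1-\xi^2},\quad z_\xi=\frac v{1-\xi^2},\quad\psi(\xi)=y_\xi z_\xi .$$
The solution of (2) is $(\bar x,y_{t\bar x},z_{t\bar x})$, where $\bar x=x+t\psi(t\bar x)$. Apply Lagrange's formula
$$\Phi(\bar x)=\Phi(x)+\sum_{a\ge1}\frac{t^a}{a!}\partial_x^{a-1}\bigl(\psi(tx)^a\,\partial_x\Phi\bigr)$$
to $\Phi(x)=f(x,y_{tx},z_{tx})$. This gives
$$i!\,E=\sum_{a}\frac{(a+i-1)!}{a!}\,[\xi^{p-a}]\ \psi^a\,(\alpha+\xi\partial_\xi)f_\alpha(y_\xi,z_\xi),\tag{12}$$
where $\alpha=2a+i-p$ and the sum is over $a\ge0$ with $\alpha\ge0$.

**Step 2: a stable numerator.** Over the same range of $a$, define
$$F(\sigma,y,z)=\sum_ac_a\sigma^af_\alpha(y,z),$$
where $c_a=(a+i-1)!/a!$ if $i\ge1$, and $c_a=1$ if $i=0$. Then $F\neq0$, and $F$ is homogeneous of degree $d$ when $\sigma$ has weight $2$.

Write $F=(yz)^\varepsilon\hat F(\sigma,y^2,z^2)$ with $\varepsilon\in\{0,1\}$. The polynomial $\hat F$ is obtained from $\hat f(\sigma,Y,Z)$ by multiplying by a nonnegative power of $\sigma$ and differentiating $\max(i-1,0)$ times in $\sigma$. So $\hat F$ is stable.

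Set $z=1$ and let $\xi,y\in\mathbb H$. Then $v/u=(y+\xi)^{-1}+(y^{-1}+\xi^{-1})^{-1}$ lies in $\mathbb H$. Since $(\tau uv,u^2,v^2)=uv\,(\tau,u/v,v/u)$, we have
$$F(\tau uv,u,v)\ne0\qquad\text{for all }\tau\in\mathbb H.\tag{13}$$
Thus $G=F(\xi uv,u,v)$ is stable in $(\xi,y)$, and $\deg_\xi G\le3d/2$. Put
$$g=\frac G{(1-\xi^2)^d}=F(\xi\psi,y_\xi,z_\xi).$$
We will use the identity
$$[\xi^p]g=\frac1p[\xi^{p-1}]\Bigl(\frac{G'}G+\frac{2d\xi}{1-\xi^2}\Bigr)g .\tag{14}$$

**Step 3: the case $i=0$.** Here $\alpha+p-a=a$. Using $[\xi^{p-a}]\,\xi\partial_\xi=(p-a)[\xi^{p-a}]$ in (12), we get
$$E=[\xi^p]\Bigl(1-\frac{\xi\psi'}\psi\Bigr)g=2[\xi^p]g-[\xi^{p-1}]\frac{(\xi\psi)'}{\xi\psi}\,g .$$
By (14), this is (10) with
$$\Omega=\frac2p\frac{G'}G-\frac{(\xi uv)'}{\xi uv},\qquad c=\frac{4(d-p)}p>0 .$$
Since $(\xi uv)^{\lceil p/2\rceil}$ divides $G$, the function $\Omega$ is a nonnegative combination of logarithmic derivatives of factors of $G$. So Lemma 7 applies.

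**Step 4: the case $i\ge1$.** Let $a_0$ be the least exponent of $\sigma$ in $F$, and put $\alpha_0=2a_0+i-p\ge0$. We have $(1-\xi^2)y_\xi'=z_\xi+\xi y_\xi$, and symmetrically for $z_\xi$. Hence (12) becomes
$$i!\,E=\alpha_0[\xi^p]g+[\xi^{p-1}]\Bigl(\Omega_1+\frac{\Omega_2}{1-\xi^2}\Bigr)g,\tag{15}$$
where
$$\Omega_1=\frac{2(\sigma F_\sigma-a_0F)}{\xi F},\qquad\Omega_2=\frac{vF_y+uF_z}F+\xi\,\frac{uF_y+vF_z}F .$$
Here $\sigma=\xi uv$, and $F$ and its partial derivatives are evaluated at $(\sigma,u,v)$.

Both $\Omega_1$ and $\Omega_2$ have nonnegative real part on $\mathbb H^2$. Indeed, by (13), the polynomial $\tau\mapsto F(\tau uv,u,v)$ is a multiple of $\tau^{a_0}\prod_{j=1}^e(\tau+\tau_j)$, with $\operatorname{Re}\tau_j\ge0$ and $a_0+e\le d/2$. Together with Euler's identity, this gives
$$\Omega_1=\sum_j\frac2{\xi+\tau_j},\qquad\xi\,\frac{uF_y+vF_z}F=(d-2a_0-2e)\xi+\sum_j\frac{2\xi\tau_j}{\xi+\tau_j}.$$
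By homogeneity,
$$\frac{vF_y+uF_z}F=\varepsilon\Bigl(\frac uv+\frac vu\Bigr)+2\,\frac{\hat F_Y+\hat F_Z}{\hat F}\Bigl(\xi,\frac uv,\frac vu\Bigr).$$
Every term on these right-hand sides has nonnegative real part.

It remains to handle the denominator $1-\xi^2$ in (15). At $\xi=\pm1$ we have $v=\xi u$ and $\sigma=u^2=v^2$. So at these two points $\Omega_2G=c_0\xi G$, where
$$c_0=2\,\frac{F_y+F_z}F(1,1,1)\ge0 .$$
Put $\Omega_3=(\Omega_2-c_0\xi)/(1-\xi^2)$. Then $\Omega_1G$ and $\Omega_3G$ are polynomials in $\xi,y$ of degree at most $3d/2$ in $\xi$.

Fix $y\in\mathbb H$. The function $\Omega_2$ is analytic in $\xi\in\mathbb H$, has nonnegative real part, and takes the real value $c_0$ at $\xi=1$. The Herglotz representation theorem therefore gives
$$\Omega_2(\xi)=b\xi+\int\frac{1+\omega\xi}{\xi+\omega}\,d\nu(\omega),$$
with $b\ge0$ and $\nu$ a finite nonnegative measure on the imaginary axis. Evaluating at $\xi=1$ gives $c_0=b+\int d\nu$. Hence
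$$\Omega_3=\int\frac{d\nu(\omega)}{\xi+\omega},$$
which has nonnegative real part.

By (14) and (15), $i!\,E$ has the form (10) with
$$\Omega=\frac{\alpha_0}p\frac{G'}G+\Omega_1+\Omega_3,\qquad c=c_0+\frac{2d\alpha_0}p .$$
Finally, $c>0$: if $c_0=0$, then $F$ does not involve $y$ or $z$, and so $\alpha_0=\deg f>0$. Lemma 7 completes the proof. ∎
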